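\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title{On the soluble presentation of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. The soluble graph of $G$ records the pairs of elements that generate a soluble subgroup, and it is known to be connected. We prove that these pairs determine the group: the part of the multiplication table that they index is a presentation of $G$. Equivalently, a map from $G$ to any group is a homomorphism as soon as it is a homomorphism on every soluble subgroup. More precisely, we find the smallest class of test subgroups for which this holds; its members are cyclic or are extensions of $p$-groups by cyclic groups. As a consequence, the coset poset of every finite insoluble group is simply connected, which completes the answer to a question of K.S.~Brown. We also deduce that every non-abelian finite simple group is the universal completion of the amalgam of its local subgroups, and we answer a question of Burness, Lucchini and Nemmi on some variations of the soluble graph.
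\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group with soluble radical $R(G)$. The \emph{soluble graph} $\Gamma_{\mathcal{S}}(G)$ has vertex set $G \setminus R(G)$, and two vertices are joined when they generate a soluble subgroup. It is modelled on the commuting graph, and the choice of vertices reflects a theorem of Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{GKPS}, which identifies $R(G)$ with the set of elements that generate a soluble subgroup with every element of $G$. Akbari et al.\ \cite{Akbari} proved that $\Gamma_{\mathcal{S}}(G)$ is connected, and Burness, Lucchini and Nemmi \cite{BLN} showed that its diameter is at most $5$.

Behind these results lies a broader question: how much of a finite group is controlled by its soluble subgroups and the way they overlap? Connectivity gives a first answer, since it says that the soluble subgroups cannot be separated into two independent families. A complete answer has to account for the relations of $G$, which leads to the following definition.

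\begin{deff}
The \emph{soluble presentation} of a finite group $G$ has one generator $[x]$ for each $x \in G$, and one relation $[x][y]=[xy]$ for each pair $(x,y)$ such that $\la x,y\ra$ is soluble.
\end{deff}

The group with this presentation maps onto $G$, but there is no evident reason for it to be finite. For instance, suppose that $R(G)=1$. If $\Gamma_{\mathcal{S}}(G)$ were disconnected, then this group would be a nontrivial free product. Moreover, the analogous presentations defined by abelian, nilpotent or supersoluble pairs already give an infinite group when $G=A_4$. Our main result shows that nothing of this kind happens for soluble pairs.

\begin{theorem}\label{t:main1}
Let $G$ be a finite group. Then the soluble presentation of $G$ defines $G$. Equivalently, if $X$ is any group and $f:G \to X$ satisfies $f(xy)=f(x)f(y)$ whenever $\la x,y\ra$ is soluble, then $f$ is a homomorphism.
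\end{theorem}

This follows from a more precise statement. We say that a finite group is \emph{critical} if it is one of the following, where $p$ and $q$ are distinct primes and $\Phi$ denotes the Frattini subgroup:
\begin{itemize}
\item[{\rm (C1)}] a cyclic group;
\item[{\rm (C2)}] a $2$-generated $p$-group;
\item[{\rm (C3)}] a semidirect product $P{:}C$, where $P$ is a $p$-group and $C$ is a cyclic $q$-group acting nontrivially and irreducibly on $P/\Phi(P)$.
\end{itemize}

\begin{theorem}\label{t:main2}
Let $G$ be a finite group.
\begin{itemize}
\item[{\rm (i)}] There is a map from $G$ to some group that is a homomorphism on every proper subgroup, but not on $G$, if and only if $G$ is critical.
\item[{\rm (ii)}] If $X$ is a group and $f:G \to X$ satisfies $f(xy)=f(x)f(y)$ whenever $\la x,y\ra$ is critical, then $f$ is a homomorphism.
\end{itemize}
\end{theorem}

\begin{remk}
Part (i) shows that no critical group can be left out of the hypothesis in (ii). Theorem \ref{t:main2} may thus be viewed as a non-abelian counterpart of Brauer's characterisation of characters, together with Green's converse \cite{Green}. Brauer's theorem tests a class function on the elementary subgroups, whereas here the function takes values in an arbitrary group. For example, a map $G \to {\rm GL}_n(K)$, for any ring $K$, is a representation if it restricts to a representation of each critical subgroup. Taking $X=M{:}G$ gives the same criterion for $1$-cocycles with values in any $G$-group $M$.
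\end{remk}

Recall that the \emph{coset poset} $\mathcal{C}(G)$ consists of the cosets of the proper subgroups of $G$, ordered by inclusion. In his study of this poset and the probabilistic zeta function, Brown \cite{Br} asked for which finite groups $\mathcal{C}(G)$ is simply connected. He showed that if $G$ is soluble, then $\mathcal{C}(G)$ has the homotopy type of a wedge of $(d-1)$-spheres, where $d$ is the number of complemented factors in a chief series. Ramras \cite{Ra} subsequently dealt with direct products and some further groups. We can now give the full answer.

\begin{corol}\label{c:brown}
Let $G$ be a finite group. Then $\mathcal{C}(G)$ is simply connected unless $G$ is of type {\rm (C2)} or {\rm (C3)}, or $G$ is cyclic and $|G|$ has at most two prime divisors. In these cases it is not simply connected. In particular, $\mathcal{C}(G)$ is simply connected for every insoluble group $G$.
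\end{corol}

Let $\mathcal{C}_{\mathcal{S}}(G)$ be the poset of cosets of the soluble subgroups of $G$. The next result says that this poset detects insolubility, but only in dimensions two and above.

\begin{theorem}\label{t:top}
Let $G$ be a finite group. Then $\mathcal{C}_{\mathcal{S}}(G)$ is simply connected, and it is contractible if and only if $G$ is soluble.
\end{theorem}

\begin{remk}
Simple connectivity cannot be improved to $2$-connectivity, since $\mathcal{C}_{\mathcal{S}}(A_5)=\mathcal{C}(A_5)$ has the homotopy type of a wedge of $1560$ two-dimensional spheres (see \cite{Br,Ra}).
\end{remk}

A subgroup of $G$ is \emph{local} if it is the normaliser of a nontrivial subgroup of prime power order. Recovering a simple group from an amalgam of its subgroups is a familiar theme in the classification of the finite simple groups. The Curtis--Tits theorem does this for groups of Lie type of rank at least $3$ (see \cite{Tits}), and similar results underlie uniqueness proofs for sporadic groups (see \cite{AS}). These theorems use a few subgroups, chosen with the particular group in mind. If all the local subgroups are allowed, then one statement covers every case.

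\begin{corol}\label{c:local}
Every non-abelian finite simple group is the free product of its local subgroups, amalgamated along their intersections.
\end{corol}

Next let $\mathcal{F}$ be a class of finite groups. Following \cite[Section 7]{BLN}, let $I_{\mathcal{F}}(G)$ be the set of $x \in G$ such that $\la x,y\ra \in \mathcal{F}$ for all $y \in G$. Let $\Gamma_{\mathcal{F}}(G)$ be the graph on $G \setminus I_{\mathcal{F}}(G)$ in which $x$ and $y$ are joined if $\la x,y\ra \in \mathcal{F}$. Problem 7.4 in \cite{BLN} asks when this graph is always connected, and two test cases are proposed there: the groups with nilpotent derived subgroup, and the groups of Fitting length at most $2$. (We regard the empty graph as connected.)

\begin{corol}\label{c:graph}
Let $G$ be a finite group and let $N$ be a normal subgroup. Then the graph on $G \setminus N$, in which $x$ and $y$ are joined if $\la x,y\ra$ is critical, is connected. In particular, $\Gamma_{\mathcal{F}}(G)$ is connected if $\mathcal{F}$ is the class of groups with nilpotent derived subgroup, or the class of soluble groups of Fitting length at most $t$, for any $t \geqs 2$.
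\end{corol}

Taking $N=R(G)$ recovers the connectivity of $\Gamma_{\mathcal{S}}(G)$, although our argument gives no bound on the diameter. Lucchini \cite{L} has recently shown that connectivity fails for the prosoluble graph of a free profinite group. Theorem \ref{t:main1} does extend to that setting.

\begin{corol}\label{c:prof}
Let $f:G \to X$ be a continuous map between profinite groups. If $f$ is a homomorphism on every closed prosoluble subgroup of $G$, then $f$ is a homomorphism.
\end{corol}

\begin{remk}
The soluble case of Theorem \ref{t:main2}(i) can be extracted from Brown's work by means of Theorem \ref{t:ah} below, and we include a short algebraic proof for completeness. The new content concerns insoluble groups, and above all simple groups, where we build on three known ideas.
\begin{itemize}
\item[{\rm (a)}] Any two involutions generate a soluble group, which is the starting point of \cite{Akbari} and \cite{BLN}.
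\item[{\rm (b)}] Imposing the conjugation relations on a normal generating set defines a central extension. This is standard in the theory of quandles (see \cite{Joyce}).
\item[{\rm (c)}] One can pass from involutions to other elements by induction on the prime divisors of $|G|$, as in the study of the metacyclic graph in \cite[Proposition 7.7]{BLN}.
\end{itemize}
The proof of Theorem \ref{t:main2} depends on the classification of finite simple groups only through Theorems \ref{t:dmn} and \ref{t:ff}. No computation is required.
\end{remk}

The paper is arranged as follows. Section \ref{s:prel} fixes terminology and states the results that we quote. In Section \ref{s:red} we reduce the insoluble case of Theorem \ref{t:main2} to simple groups. Soluble groups are treated in Section \ref{s:sol} and simple groups in Section \ref{s:simple}, where the proofs of Theorems \ref{t:main1} and \ref{t:main2} are completed. The applications to graphs and posets are proved in Section \ref{s:app}, and Section \ref{s:op} lists some open problems.

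\section{Preliminaries}\label{s:prel}

We write $x^g=g^{-1}xg$. An element is \emph{real} if it is conjugate to its inverse, and a \emph{normal subset} is a union of conjugacy classes.

\subsection{Local maps}

Let $G$ be a finite group and let $X$ be any group. A map $f:G \to X$ is \emph{local} if its restriction to each proper subgroup of $G$ is a homomorphism. We say that $G$ is \emph{rigid} if every local map defined on $G$ is a homomorphism. Thus Theorem \ref{t:main2}(i) asserts that the rigid groups are precisely the non-critical ones.

If $G$ is non-cyclic, then every element lies in a proper subgroup, so a local map $f$ satisfies
\begin{equation}\label{e:basic}
f(1)=1, \qquad f(x^{-1})=f(x)^{-1}, \qquad f(x)=f(x_1)\cdots f(x_k),
\end{equation}
where $x_1, \ldots, x_k$ are the $p$-parts of $x$ for the various primes $p$.

\subsection{Amalgams and coset posets}

Let $\mathcal{H}$ be a nonempty family of subgroups of $G$, and let $A(\mathcal{H})$ be the free product of its members, amalgamated along their pairwise intersections. There is a natural homomorphism $A(\mathcal{H}) \to G$.

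\begin{lem}\label{l:amal}
Suppose that $G$ is the union of the members of $\mathcal{H}$. Then $A(\mathcal{H}) \to G$ is an isomorphism if and only if every map on $G$ that is a homomorphism on each member of $\mathcal{H}$ is a homomorphism on $G$.
\end{lem}

\begin{proof}
The maps $H \to A(\mathcal{H})$, for $H \in \mathcal{H}$, agree on intersections, so they define a map $u:G \to A(\mathcal{H})$. This is a section of the natural homomorphism and its image generates $A(\mathcal{H})$. Hence the natural homomorphism is an isomorphism if and only if $u$ is a homomorphism. Now $u$ is a homomorphism on each member of $\mathcal{H}$, and every map with this property is the composite of $u$ and a homomorphism. The result follows.
\end{proof}

Topological terms applied to a poset refer to its order complex, and simply connected spaces are understood to be nonempty and connected. The following is due to Abels and Holz \cite[Theorems 1.4 and 2.4]{AH}.

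\begin{thm}\label{t:ah}
Suppose that $\mathcal{H}$ is closed under intersections. Then the poset of cosets of the members of $\mathcal{H}$ is simply connected if and only if $A(\mathcal{H}) \to G$ is an isomorphism.
\end{thm}

\subsection{Simple groups}

We need two results on Sylow subgroups. The first is a consequence of a theorem of Dolfi, Malle and Navarro \cite[Theorem 2.1]{DMN}.

\begin{thm}\label{t:dmn}
Let $G$ be a non-abelian finite simple group and let $p$ be an odd prime divisor of $|G|$. If $G$ has no real element of order $p$, then either its Sylow $p$-subgroups are cyclic, or $G={\rm L}_2(q)$ with $q=p^m \equiv 3 \pmod{4}$.
\end{thm}

Let $P$ be a Sylow $p$-subgroup of $G$. A subgroup $A \leqs P$ is \emph{strongly closed} if every element of $P$ that is $G$-conjugate to an element of $A$ lies in $A$. These subgroups were classified by Foote \cite{Foote} for $p=2$ and by Flores and Foote \cite{FF} for odd $p$. For simple groups, the classification reads as follows.

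\begin{thm}\label{t:ff}
Let $G$ be a non-abelian finite simple group with Sylow $p$-subgroup $P$, and let $A$ be strongly closed with $1<A<P$. Then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $p=2$, $G={\rm U}_3(q)$ or ${}^2B_2(q)$ with $q$ even, and $A=Z(P)$.
\item[{\rm (ii)}] $p$ is odd, $G$ is of Lie type in characteristic other than $p$, $P$ is homocyclic abelian, and $A$ is homocyclic of the same rank and smaller exponent.
\item[{\rm (iii)}] $p$ is odd, $G={\rm U}_3(q)$ with $q$ a power of $p$, and $A=Z(P)$.
\item[{\rm (iv)}] $p=3$, $G={}^2G_2(q)$ with $q \geqs 27$ or $G={\rm J}_3$, and $A=Z(P)$ or $\Phi(P)$.
\item[{\rm (v)}] $p=3$, $G=G_2(q)$ with $q \geqs 4$ prime to $3$, and $A=Z(P)$ has order $3$.
\item[{\rm (vi)}] $(G,p)$ is $({\rm J}_2,3)$, $({\rm Co}_2,5)$, $({\rm Co}_3,5)$, $({\rm HS},5)$, $({\rm McL},5)$ or $({\rm J}_4,11)$, the group $P$ is extraspecial, and $A=Z(P)$.
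\end{itemize}
\end{thm}

\begin{rem}\label{r:ff}
We will use two features of this list. Firstly, $A \leqs \Phi(P)$ in every case. Secondly, in cases (iii)--(vi) the centre $Z(P)$ contains a nontrivial real element. For ${\rm U}_3(q)$ and ${}^2G_2(q)$, a torus normalising $P$ is transitive on the nontrivial elements of $Z(P)$. For $G_2(q)$, the group $Z(P)$ is the centre of a subgroup ${\rm SL}_3^{\epsilon}(q)$, and it is inverted in ${\rm SL}_3^{\epsilon}(q).2$. For the sporadic groups, this can be read from the character tables in \cite{Atlas}.
\end{rem}

\section{A reduction theorem}\label{s:red}

Throughout this section, $G$ is a non-cyclic finite group, $N$ is a proper normal subgroup and $f:G \to X$ is a local map. We say that $f$ is \emph{$N$-compatible} if
\[
f(gn)=f(g)f(n) \quad \mbox{for all $g \in G$, $n \in N$.}
\]
In this case, taking inverses and using \eqref{e:basic}, we also have $f(ng)=f(n)f(g)$. Since $ng=gn^g$, it follows that
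\begin{equation}\label{e:conj}
f(n)f(g)=f(g)f(n^g).
\end{equation}

\begin{lem}\label{l:ext}
Suppose that $f$ is $N$-compatible. Then $f$ is a homomorphism if either
\begin{itemize}
\item[{\rm (i)}] $G=HN$ for some proper subgroup $H$; or
\item[{\rm (ii)}] $G/N$ is rigid.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), let $h,k \in H$ and $m,n \in N$. As $f$ is a homomorphism on both $H$ and $N$, we get
\[
f(hm \cdot kn)=f(hk \cdot m^kn)=f(h)f(k)f(m^k)f(n)=f(h)f(m)f(k)f(n)=f(hm)f(kn).
\]

Now consider (ii). Define $F:G \to X \times G$ by $F(g)=(f(g),g)$. This map is also local and $N$-compatible. By \eqref{e:conj}, the subgroup $F(N)$ is normal in $Y=\la F(G)\ra$, and $F$ induces a map $G/N \to Y/F(N)$. The induced map is local, because a proper subgroup of $G/N$ has a proper preimage in $G$, so it is a homomorphism. Thus for all $g,h \in G$ there is $n \in N$ with
\[
F(g)F(h)F(gh)^{-1}=F(n).
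\]
Comparing second coordinates gives $n=1$, and therefore $f(gh)=f(g)f(h)$.
\end{proof}

\begin{lem}\label{l:comp1}
If $G/N$ is not a cyclic group of prime power order, then $f$ is $N$-compatible.
\end{lem}

\begin{proof}
Let $g \in G$ and $n \in N$, and let $p_1, \ldots, p_k$ be the prime divisors of $|G|$. Write $g_i$ for the $p_i$-part of $g$. Since $g$ and $gn$ have the same image in $G/N$, the $p_i$-part of $gn$ has the form $g_in_i$ with $n_i \in N$. By hypothesis, each subgroup $N\la g_i\ra$ is proper, so $f$ is a homomorphism on it. Hence \eqref{e:basic} gives
\[
f(gn)=f(g_1)f(n_1)\cdots f(g_k)f(n_k),
\]
and $f(m)f(g_i)=f(g_i)f(m^{g_i})$ for all $m \in N$. Moving the factors from $f(N)$ to the right, we obtain $f(gn)=f(g_1)\cdots f(g_k)f(n')=f(g)f(n')$, where $n' \in N$ is defined by
\[
g_1n_1\cdots g_kn_k=g_1\cdots g_kn'.
\]
This equation says that $gn=gn'$, so $n'=n$ as required.
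\end{proof}

When $G/N$ has prime order, the subgroups $N\la g\ra$ are of no use and we need a different argument.

\begin{lem}\label{l:comp2}
If $R(G)=1$ and $|G:N|=p$ is prime, then $f$ is $N$-compatible.
\end{lem}

\begin{proof}
Let $C \ne N$ be a coset of $N$. Let $\Delta$ be the graph on $C$ in which two elements are joined if they generate a proper subgroup of $G$. We claim that $\Delta$ is connected.

Note that $N$ acts on $\Delta$ by conjugation. Let $P$ be a Sylow $p$-subgroup of $G$. Then $G=PN$ and $P \ne G$, so $P \cap C$ is a nonempty clique. If $h \in C$, then the $p$-part of $h$ lies in $C$, it is equal or adjacent to $h$, and it is $N$-conjugate to an element of $P \cap C$. Therefore $N$ permutes the components of $\Delta$ transitively, and in particular their number divides $|N|$.

Now let $\ell$ be a prime divisor of $|N|$ and let $Q$ be a Sylow $\ell$-subgroup of $N$. The subgroup $H=N_G(Q)$ is proper since $R(G)=1$, and $G=HN$ by the Frattini argument. Thus $H \cap C$ is a nonempty $Q$-invariant clique, and $Q$ stabilises the component containing it. It follows that the number of components is prime to $\ell$. As $\ell$ was arbitrary, the claim is proved.

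Fix $c \in C$ and set $\varphi(h)=f(h)f(h^{-1}c)$ for $h \in C$. If $h$ and $k$ are adjacent in $\Delta$, then $f(k)=f(h)f(h^{-1}k)$. Since $f$ is a homomorphism on $N$, this gives
\[
\varphi(k)=f(h)f(h^{-1}k)f(k^{-1}c)=\varphi(h).
\]
So $\varphi$ is constant, with value $\varphi(c)=f(c)$. Taking $c=gn$ and $h=g$, we obtain $f(gn)=f(g)f(n)$ for all $g \in C$ and $n \in N$. The same equation is clear for $g \in N$.
\end{proof}

We can now carry out the reduction.

\begin{thm}\label{t:red}
Let $G$ be a finite insoluble group.
\begin{itemize}
\item[{\rm (i)}] If $G/R(G)$ is rigid, then so is $G$.
\item[{\rm (ii)}] If $R(G)=1$ and $G$ is not simple, then $G$ is rigid.
\end{itemize}
\end{thm}

\begin{proof}
For (i), apply Lemmas \ref{l:comp1} and \ref{l:ext}(ii) with $N=R(G)$. For (ii), let $N \ne 1$ be a maximal normal subgroup of $G$. Then $G/N$ is either non-abelian or of prime order, so every local map is $N$-compatible by Lemma \ref{l:comp1} or Lemma \ref{l:comp2}. If $Q$ is a nontrivial Sylow subgroup of $N$, then $N_G(Q)$ is a proper subgroup with $G=N_G(Q)N$, and we conclude by Lemma \ref{l:ext}(i).
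\end{proof}

\section{Soluble groups}\label{s:sol}

In this section we prove Theorem \ref{t:main2}(i) for soluble groups, beginning with the exceptions.

\begin{lem}\label{l:crit}
A critical group is not rigid.
\end{lem}

\begin{proof}
If $G$ is cyclic, then we may alter a homomorphism at a generator of $G$ without affecting its restrictions to proper subgroups. So assume that $G$ is non-cyclic.

In case (C2), put $K=\Phi(G)$, so that $G/K=C_p \times C_p$. In case (C3), put $K=\Phi(P)C_C(P)$. Here $C_C(P)$ is normal in $G$ and lies in $\Phi(C)$, so $K \leqs \Phi(G)$. By coprime action we have $C_C(P)=C_C(P/\Phi(P))$, so $G/K$ is a Frobenius group whose kernel is a minimal normal subgroup and whose complements are cyclic $q$-groups. In both cases, proper subgroups of $G$ have proper images in $G/K$, so a local map on $G/K$ pulls back to a local map on $G$. We may therefore assume that $K=1$.

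Let $M$ be a subgroup of order $p$ in case (C2), and let $M$ be the maximal subgroup containing $P$ in case (C3). The other maximal subgroups $H_1, \ldots, H_k$ of $G$ intersect pairwise trivially, and $k \geqs 2$. So if $\mathcal{H}$ is the family of maximal subgroups, then $A(\mathcal{H})$ is obtained from $M$ by successively amalgamating each $H_i$ along $H_i \cap M$. This is an iterated free product with proper amalgamated subgroups, so it is infinite. By Lemma \ref{l:amal}, the group $G$ is not rigid.
\end{proof}

\begin{lem}\label{l:frat}
If $G/\Phi(G)$ is critical, then so is $G$.
\end{lem}

\begin{proof}
The groups $G$ and $G/\Phi(G)$ have the same minimal number of generators, and their orders have the same prime divisors. This settles (C1) and (C2).

In case (C3), the Sylow $p$-subgroup $P$ of $G$ is normal by the Frattini argument, so $G=P{:}C$ for a Sylow $q$-subgroup $C$. The image of $\Phi(G)$ in $G/P \cong C$ lies in the Frattini subgroup, so $C$ is cyclic. By Maschke's theorem, $P/\Phi(P)$ is a completely reducible $C$-module, and hence $P \cap \Phi(G)=\Phi(P)$. Thus $P/\Phi(P)$ is isomorphic as a $C$-module to the Sylow $p$-subgroup of $G/\Phi(G)$, so the action is nontrivial and irreducible.
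\end{proof}

\begin{thm}\label{t:sol}
A finite soluble group is rigid if and only if it is not critical.
\end{thm}

\begin{proof}
In view of Lemma \ref{l:crit}, let $G$ be a non-critical soluble group. In particular, $G$ is non-cyclic.

First assume that $\Phi(G)=1$. Let $V$ be a minimal normal subgroup of $G$, say of $p$-power order. Then $V$ has a complement $H$. If $H$ is a cyclic $p$-group, then $G$ is elementary abelian of order at most $p^2$. If $H$ is a cyclic $q$-group with $q \ne p$, then $G$ is cyclic or of type (C3). Both possibilities are excluded, so $G/V$ is not cyclic of prime power order. Now Lemmas \ref{l:comp1} and \ref{l:ext}(i) show that $G$ is rigid.

In general, $G/\Phi(G)$ is non-critical by Lemma \ref{l:frat}, so it is rigid by the previous paragraph. We conclude by applying Lemmas \ref{l:comp1} and \ref{l:ext}(ii) with $N=\Phi(G)$.
\end{proof}

\section{Simple groups}\label{s:simple}

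Let $G$ be a non-abelian finite simple group. Our strategy is to show that the universal target of a local map on $G$ is generated by the images of the involutions. The relations coming from dihedral subgroups then force it to be a central extension of $G$, and the Sylow subgroups force this extension to be trivial.

\subsection{Generation by involutions}

The first step is a statement about subsets of $G$.

\begin{prop}\label{p:inv}
Let $Y$ be a normal subset of $G$ that contains every involution. Suppose that $Y \cap H$ is a subgroup for every soluble subgroup $H$ of $G$. Then $Y=G$.
\end{prop}

\begin{proof}
We start with two observations. As dihedral groups are soluble, we have:
\begin{itemize}
\item[{\rm (a)}] The product of any two involutions lies in $Y$.
\end{itemize}
Next, suppose that $a \in Y$ normalises a subgroup $Q$ of prime power order. Then $Y \cap Q\la a\ra$ is a normal subgroup of the soluble group $Q\la a\ra$, and it contains $a$. Hence:
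\begin{itemize}
\item[{\rm (b)}] If $a \in Y$ normalises a subgroup $Q$ of prime power order, then $[Q,a] \subseteq Y$.
\end{itemize}

Since $Y$ meets each cyclic subgroup in a subgroup, it suffices to show that $Y$ contains every element of prime power order. Suppose otherwise, and let $p$ be the smallest prime for which some $p$-element lies outside $Y$. Let $P$ be a Sylow $p$-subgroup of $G$ and put $A=P \cap Y$. Then $A$ is a proper subgroup of $P$, and it is strongly closed because $Y$ is a normal subset.

First assume that $p=2$. Then $A \ne 1$, so by Theorem \ref{t:ff} we have $G={\rm U}_3(q)$ or ${}^2B_2(q)$, with $q \geqs 4$ even. In both groups, $P$ is normalised by an element $h$ of order $q-1$ that acts fixed-point-freely on $P$ and is inverted by an involution. By (a) we have $h \in Y$, and (b) gives $P=[P,h] \subseteq Y$. This is a contradiction. So $p$ is odd and $Y$ contains every $2$-element.

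Next assume that $P$ is cyclic. By Burnside's transfer theorem, $N_G(P)/C_G(P)$ is nontrivial. It is a $p'$-subgroup of ${\rm Aut}(P)$, so its order divides $p-1$. We can therefore choose a prime $\ell<p$ and an $\ell$-element $a \in N_G(P)$ acting nontrivially on $P$. Then $a \in Y$ by the minimality of $p$. A nontrivial coprime automorphism of a cyclic $p$-group is fixed-point-free, so $P=[P,a] \subseteq Y$, which is again a contradiction.

Now suppose that $G={\rm L}_2(q)$ with $q=p^m \equiv 3 \pmod{4}$, so $q \geqs 7$. Here $N_G(P)$ contains an element $h$ of order $(q-1)/2$ that acts fixed-point-freely on $P$ and is inverted by an involution. As before, (a) and (b) imply that $P \subseteq Y$.

In all remaining cases, Theorem \ref{t:dmn} provides a real element $x \in P$ of order $p$. It is inverted by some $2$-element $a$, and (b) gives $\la x\ra=[\la x\ra,a] \subseteq Y$. Thus $1<A<P$, and one of the cases (ii)--(vi) of Theorem \ref{t:ff} holds. In each of them, $A \leqs \Phi(P)$ and there is a nontrivial real element $z \in Z(P)$. Indeed, we can take $z=x$ in case (ii), and otherwise we refer to Remark \ref{r:ff}.

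By Burnside's fusion lemma, $z$ and $z^{-1}$ are conjugate in $N_G(P)$, so $z$ is inverted by a $2$-element $b \in N_G(P)$. Then $b$ induces a nontrivial coprime automorphism of $P$, so it acts nontrivially on $P/\Phi(P)$. In other words, $[P,b]$ is not contained in $\Phi(P)$. But $b \in Y$, so (b) gives $[P,b] \leqs A \leqs \Phi(P)$. This final contradiction completes the proof.
\end{proof}

\subsection{The central extension}

We are now ready to handle local maps on $G$.

\begin{thm}\label{t:simple}
Every non-abelian finite simple group is rigid.
\end{thm}

\begin{proof}
Let $\widehat{G}$ be the group with one generator $\hat{x}$ for each $x \in G$, subject to the relations $\hat{x}\hat{y}=\widehat{xy}$ for all $x,y \in G$ with $\la x,y\ra \ne G$. Every local map on $G$ is the composite of $x \mapsto \hat{x}$ and a homomorphism, so it suffices to prove that $x \mapsto \hat{x}$ is a homomorphism.

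There is a surjective homomorphism $\pi:\widehat{G} \to G$ with $\pi(\hat{x})=x$. In addition, conjugation in $G$ permutes the defining relations, so $G$ acts on $\widehat{G}$ by automorphisms $\alpha_g$, where $\alpha_g$ maps $\hat{x}$ to $\widehat{x^g}$.

Let $E$ be the subgroup of $\widehat{G}$ generated by the elements $\hat{t}$, where $t$ runs over the involutions of $G$, and put
\[
Y=\{x \in G \,:\, \hat{x} \in E\}.
\]
Each $\alpha_g$ preserves $E$, so $Y$ is a normal subset of $G$. If $H$ is a soluble subgroup of $G$, then $x \mapsto \hat{x}$ is a homomorphism on $H$, so $Y \cap H$ is a subgroup. By Proposition \ref{p:inv} we have $Y=G$, and thus $E=\widehat{G}$.

If $s$ and $t$ are involutions in $G$, then $\la s,t\ra \ne G$ and so
\[
\hat{s}^{-1}\hat{t}\hat{s}=\widehat{t^s}.
\]
The elements $\hat{t}$ generate $\widehat{G}$, so conjugation by $\hat{s}$ coincides with $\alpha_s$. The elements $\hat{s}$ also generate $\widehat{G}$, so conjugation by any $w \in \widehat{G}$ coincides with $\alpha_{\pi(w)}$. It follows that $Z=\ker \pi$ is central in $\widehat{G}$, and that
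\begin{equation}\label{e:equiv}
w^{-1}\hat{x}w=\widehat{x^{\pi(w)}} \quad \mbox{for all $x \in G$, $w \in \widehat{G}$.}
\end{equation}

Let $\xi \in H^2(G,Z)$ be the class of this central extension. If $P$ is a Sylow subgroup of $G$, then $x \mapsto \hat{x}$ splits the extension over $P$, so the restriction of $\xi$ to $P$ is zero. Applying corestriction, we get $|G:P|\,\xi=0$. These indices have greatest common divisor $1$, so $\xi=0$. Hence there is a homomorphism $\sigma:G \to \widehat{G}$ with $\pi(\sigma(x))=x$ for all $x \in G$.

Write $\hat{x}=\lambda(x)\sigma(x)$ with $\lambda(x) \in Z$. Then $\lambda:G \to Z$ is a local map, and by taking $w=\sigma(g)$ in \eqref{e:equiv} we see that $\lambda(x^g)=\lambda(x)$ for all $x,g \in G$. So if $P$ is a Sylow subgroup, then the homomorphism $\lambda|_P$ is trivial on every element $x^{-1}x^g$ with $x,x^g \in P$. By the focal subgroup theorem, these elements generate $P \cap G'=P$. Therefore $\lambda$ is trivial on all elements of prime power order, and hence on $G$ by \eqref{e:basic}. We conclude that $\hat{x}=\sigma(x)$ for all $x \in G$, as required.
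\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main1} and \ref{t:main2}]
By Theorems \ref{t:red}(ii) and \ref{t:simple}, every nontrivial finite group with trivial soluble radical is rigid. So Theorem \ref{t:red}(i) implies that every finite insoluble group is rigid. Together with Theorem \ref{t:sol}, this proves Theorem \ref{t:main2}(i).

Let $f$ be as in Theorem \ref{t:main2}(ii), and suppose that it is not a homomorphism. Choose a subgroup $H \leqs G$ that is minimal subject to $f|_H$ not being a homomorphism, and choose $x,y \in H$ with $f(xy) \ne f(x)f(y)$. By minimality, $H=\la x,y\ra$ and $f|_H$ is local. Thus $H$ is critical by part (i), which contradicts the hypothesis on $f$.

Critical groups are soluble, so the second assertion in Theorem \ref{t:main1} follows. Applying it to the map $x \mapsto [x]$, we obtain a homomorphism from $G$ onto the group defined by the soluble presentation, and this is inverse to the natural map $[x] \mapsto x$.
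\end{proof}

\section{Some related graphs and posets}\label{s:app}

We now prove the remaining results stated in Section \ref{s:intro}. The following consequence of Theorem \ref{t:main2} will be convenient.

\begin{prop}\label{p:amal}
Let $\mathcal{H}$ be a family of subgroups of a finite group $G$ such that every critical subgroup of $G$ is contained in a member of $\mathcal{H}$. Then $A(\mathcal{H}) \to G$ is an isomorphism.
\end{prop}

\begin{proof}
Cyclic groups are critical, so $G$ is the union of the members of $\mathcal{H}$. Now combine Lemma \ref{l:amal} and Theorem \ref{t:main2}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
A nontrivial critical subgroup has a nontrivial normal subgroup of prime power order, so it lies in a local subgroup. Thus Proposition \ref{p:amal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:brown}]
The poset is empty if $G=1$, so assume that $G \ne 1$ and let $\mathcal{H}$ be the family of proper subgroups. If $G$ is non-cyclic, then Theorem \ref{t:ah} and Lemma \ref{l:amal} show that $\mathcal{C}(G)$ is simply connected if and only if $G$ is rigid, and we apply Theorem \ref{t:main2}(i).

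Now let $G$ be cyclic, and let $k$ be the number of prime divisors of $|G|$. If $k=1$, then $A(\mathcal{H}) \to G$ is not surjective. If $k=2$, then $A(\mathcal{H})$ is the amalgamated product of the two maximal subgroups, which is infinite. If $k \geqs 3$, then $A(\mathcal{H})$ is generated by the Sylow subgroups of $G$. Any two of these lie in a common member of $\mathcal{H}$, so they commute in $A(\mathcal{H})$ and the natural map is an isomorphism. The result now follows from Theorem \ref{t:ah}.
\end{proof}

To prove Theorem \ref{t:top}, we use the two-sided action of $G$ on cosets, an idea taken from the work of Shareshian and Woodroofe \cite{SW} on $\mathcal{C}(G)$. We also need a theorem of Dolfi, Guralnick, Herzog and Praeger \cite[Theorem B]{DGHP}. It states that for each non-abelian finite simple group $S$, there are distinct prime divisors $a$ and $b$ of $|S|$ such that any two elements of $S$ of orders $a$ and $b$ generate an insoluble subgroup.

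\begin{proof}[Proof of Theorem \ref{t:top}]
Simple connectivity follows from Proposition \ref{p:amal} and Theorem \ref{t:ah}. If $G$ is soluble, then $\mathcal{C}_{\mathcal{S}}(G)$ has a greatest element, so it is contractible.

Suppose that $G$ is insoluble. Let $S^k$ be a minimal normal subgroup of $G/R(G)$, with $S$ simple, and choose $a$ and $b$ as above. Let $x \in G$ be an $a$-element whose image lies in $S^k$ and has all its coordinates of order $a$. Choose a $b$-element $y$ in the same way. Then $\la x^g,y\ra$ is insoluble for every $g \in G$, as we see by projecting its image to one factor of $S^k$.

Consider the automorphism $\tau:gH \mapsto xgHy$ of the poset $\mathcal{C}_{\mathcal{S}}(G)$. Left multiplication by $x$ and right multiplication by $y$ commute and have coprime orders, so both are powers of $\tau$. If $\tau$ fixed a coset $gH$, then $H$ would therefore contain $x^g$ and $y$, which is impossible. So $\tau$ stabilises no nonempty chain, and it has no fixed point on the order complex. By the Lefschetz fixed point theorem, $\mathcal{C}_{\mathcal{S}}(G)$ is not contractible.
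\end{proof}

\begin{proof}[Proof of Corollary \ref{c:graph}]
Let $\Delta_1, \ldots, \Delta_k$ be the components of the graph, and let $X=X_1 * \cdots * X_k$ be a free product of $k$ copies of $G/N$. Define $f:G \to X$ by setting $f(g)=1$ if $g \in N$, and letting $f(g)$ be the element $gN$ of $X_i$ if $g \in \Delta_i$.

Suppose that $\la x,y\ra$ is critical. Any two of $x$, $y$ and $xy$ generate this subgroup, so those that lie outside $N$ belong to a single component. Hence $f(xy)=f(x)f(y)$, and $f$ is a homomorphism by Theorem \ref{t:main2}(ii). If $k \geqs 2$, then choose $x \in \Delta_1$ and $y \in \Delta_2$. The element $f(xy)=f(x)f(y)$ has infinite order, which is absurd. Thus the graph is connected.

Now let $\mathcal{F}$ be one of the classes in the statement. Every critical group has nilpotent derived subgroup, so it belongs to $\mathcal{F}$. By a theorem of Lucchini and Nemmi \cite{LN}, the set $I_{\mathcal{F}}(G)$ is a subgroup of $G$ for each of these classes, and it is clearly normal. So $\Gamma_{\mathcal{F}}(G)$ contains the connected graph above, with $N=I_{\mathcal{F}}(G)$, as a spanning subgraph.
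\end{proof}

\begin{proof}[Proof of Corollary \ref{c:prof}]
We may assume that $X$ is finite. Then $f$ is constant on the cosets of some open normal subgroup $M$, so it induces a map $\bar{f}:G/M \to X$. Let $H/M$ be a soluble subgroup of $G/M$, and let $L$ be a minimal closed subgroup of $H$ with $LM=H$. Then $L \cap M \leqs \Phi(L)$ is pronilpotent, so $L$ is prosoluble. Hence $f$ is a homomorphism on $L$, and $\bar{f}$ is a homomorphism on $H/M$. Now apply Theorem \ref{t:main1} to $\bar{f}$.
\end{proof}

\section{Some related problems}\label{s:op}

We end with three questions that our methods leave open. The classification enters the proof of Theorem \ref{t:main1} only through Proposition \ref{p:inv}, and the latter is immediate if every element of $G$ is a product of two involutions.

\begin{prob}
Can Proposition \ref{p:inv} be proved without the classification of finite simple groups?
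\end{prob}

The bound in \cite{BLN} is a quantitative form of connectivity. For the corresponding invariant in dimension two, let $a(G)$ be the least integer $m$ such that every word $[x][y][xy]^{-1}$ is a product of at most $m$ conjugates of relators of the soluble presentation and their inverses. Theorem \ref{t:main1} says that $a(G)$ is finite.

\begin{prob}
Determine the growth of $a(G)$ as $G$ ranges over the finite simple groups.
\end{prob}

Finally, the class of critical groups is optimal when $G$ ranges over all finite groups, but a smaller class may suffice for simple groups. The metabelian graph of a non-abelian simple group is connected by \cite[Proposition 7.3]{BLN}, which suggests the following question.

\begin{prob}
Is every non-abelian finite simple group presented by the relations $[x][y]=[xy]$ with $\la x,y\ra$ metabelian?
\end{prob}

\end{document}
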